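\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\pee}{\mathbb P}
\newcommand{\caA}{\mathcal A}
\newcommand{\caC}{\mathcal C}
\newcommand{\caH}{\mathcal H}
\newcommand{\caL}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Coexistence and oscillation of condensates\\ in the non-reversible inclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inclusion process is a lattice gas whose particles attract each other and diffuse at a small rate $m$. On a finite set, with reversible rates and $m\log N\to0$, all $N$ particles end up in a single condensate. The same outcome has been expected for non-reversible rates when $m$ is small enough. We show that this can require $m$ to be exponentially small in $N$. An arbitrarily small perturbation of the symmetric ring of four sites has two macroscopic condensates in its stationary state for all $m\ge e^{-cN}$, and larger graphs support any number of condensates with prescribed masses. Conversely, every irreducible inclusion process has a single condensate when $m\le e^{-CN}$. The underlying result is a limit theorem for arbitrary rates: on the time scale $1/m$, stable condensates exchange mass according to an explicit rational differential equation. These equations are dense among all replicator equations. Consequently the condensates can approximate any smooth dynamics, and their masses can oscillate periodically in the stationary state. The proofs use no formula for the stationary measure.
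\end{abstract}

\section{Introduction}

In the inclusion process \cite{gkr,grv1}, each particle at a site $i$ of a finite set $S$ jumps to $j$ at rate $p(i,j)(m+\eta_j)$, where $\eta_j$ is the number of particles at $j$. The first term is ordinary diffusion and the second is an attraction towards occupied sites. When the number of particles $N$ grows and $m=m_N\to0$, the attraction dominates and the particles gather in macroscopic piles, called condensates. The basic questions are how these condensates evolve and how many of them survive.

Grosskinsky, Redig and Vafayi \cite{grv} began the rigorous study of the dynamics. For symmetric $p$ they considered the time scale $1/m_N$, on which condensates move and merge until a single one remains. They set asymmetric rates aside, because these produce a drift that diverges with $N$. For reversible $p$ there is again a single stationary condensate if $m_N\log N\to0$, and its motion is now understood on all time scales \cite{bdg,kim2,kim3}. Large one-dimensional systems are studied in \cite{ccg,kl}.

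Much less is known without reversibility, since the stationary measure is in general not explicit. The closest earlier work is by Kim and Seo \cite{ks}. They identified the motion of a single condensate for a large class of kernels. They also proved that the stationary state has a single condensate in two situations, assuming that $m_N$ decays fast enough (polynomial decay suffices): when the uniform measure is invariant for $p$, and when all rates $p(i,j)$, $i\ne j$, are positive. Condensation is presented in \cite{ks} as the generally expected behaviour, and the general non-reversible case is described as only partly understood in \cite{kl}.

We show that the single-condensate picture fails in the general case, and we describe what replaces it. Two condensates on non-adjacent sites trade particles through their common neighbours. The divergent drift keeps these neighbours almost always empty, and what is left on the time scale $1/m_N$ is a deterministic flow of mass. For reversible rates this flow always points towards the site of larger reversible weight. For non-reversible rates it can stabilize several condensates, and in fact it can approximate any smooth flow. Stable coexistence lasts for an exponentially long time, so it dominates the stationary state unless $m_N$ is exponentially small. One missing edge in a complete graph on four sites is enough for this to happen.

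Several condensates are known to occur at \emph{fixed} $m$ in models of driven bosons \cite{vorberg,knebel}. There the mechanism is a zero-sum game between adjacent sites, and by \cite{ks} it does not survive polynomially small $m_N$ when all rates are positive. Our limit equation resembles resource competition models in ecology \cite{posfai}, and our density theorem is in the spirit of Smale's construction for competing species \cite{smale}. The proofs combine exponential martingales \cite{dn}, a corrector for fast variables as in \cite{ln}, and ideas from the theory of small random perturbations \cite{fw,fs}. The specific difficulty is to obtain estimates that are uniform in $m$, including near states in which a condensate has died out.

Section~\ref{sec:res} contains the definitions and results. Section~\ref{sec:dyn} derives the limit dynamics, and Section~\ref{sec:stat} treats the stationary state. In Section~\ref{sec:four} we work out the ring of four sites and its generalizations. Section~\ref{sec:gen} constructs kernels with prescribed dynamics.

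\section{Definitions and main results}\label{sec:res}

\subsection{The model and the slow-fast system}

Let $S$ be a finite set with at least two elements. Let $p(i,j)\ge0$, with $p(i,i)=0$, be the rates of an irreducible random walk on $S$. No symmetry or reversibility is assumed. For $0<m\le1$, the inclusion process on $\Omega_N=\{\eta\in\Z_+^S:\sum_i\eta_i=N\}$ has generator
\begin{equation}\label{gen}
\caL f(\eta)=\sum_{i,j\in S}p(i,j)\,\eta_i(m+\eta_j)\big(f(\eta^{ij})-f(\eta)\big),
\end{equation}
where $\eta^{ij}=\eta-e_i+e_j$ and $e_i$ are the unit vectors. Our $m$ is called $m/2$ in \cite{grv} and $d_N$ in \cite{bdg,ks}. We write $\mu_N$ for the unique stationary measure, and $\caC_N=\{Ne_i:i\in S\}$ for the configurations with a single condensate. The rescaled process
\[
x^N(t)=\eta(t/m)/N
\]
takes values in the simplex $E=\{x\in[0,1]^S:\sum_ix_i=1\}$. Distances are measured in the $\ell^1$ norm $|\cdot|$.

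On the much shorter time scale $1/N$, the vector $\eta/N$ follows the \emph{fast equation}
\begin{equation}\label{fast}
\dot z_i=z_i\sum_{j\in S}\big(p(j,i)-p(i,j)\big)z_j .
\end{equation}
Call $i$ and $j$ adjacent if $p(i,j)+p(j,i)>0$. Let $K\subset S$ be a nonempty set of pairwise non-adjacent sites, and let $H$ be the set of sites adjacent to some site of $K$. All points of the face
\[
E_K=\{x\in E:x_i=0\text{ for }i\notin K\}
\]
are at rest under \eqref{fast}. For $h\in H$ and $i\in K$ put
\begin{equation}\label{ab}
\begin{aligned}
a_{hi}&=p(h,i)-p(i,h),&\qquad A_h(x)&=\sum_{i\in K}a_{hi}x_i,\\
b_{hi}&=p(i,h),& B_h(x)&=\sum_{i\in K}b_{hi}x_i .
\end{aligned}
\end{equation}
We call $x\in E_K$ \emph{stable} if $A_h(x)>0$ for all $h\in H$, and denote the set of stable points by $U_K$.

Near a stable point, $\eta_h$ behaves like a subcritical branching process with immigration rate $NmB_h$, birth rate $NB_h$ and death rate $N(A_h+B_h)$. Its mean is $mB_h/A_h$. Inserting this mean in the drift of $\eta_i$ suggests the \emph{slow equation} on $U_K$,
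\begin{equation}\label{slow}
\dot x_i=V_i(x):=x_iF_i(x),\qquad
F_i(x)=\sum_{h\in H}\Big(a_{hi}\frac{B_h(x)}{A_h(x)}-b_{hi}\Big),\qquad i\in K .
\end{equation}
We have $\sum_ix_iF_i(x)=0$, so mass is conserved. We set $V_j=0$ for $j\notin K$ and write $\Phi_t$ for the flow of $V$.

We say that $K$ is \emph{trapping} if $H=S\setminus K$ and $a_{hi}>0$ for all adjacent $h\in H$, $i\in K$. In words, every edge at $K$ is biased towards $K$, and every other site lies on such an edge. The rates within $H$ are arbitrary. Every maximal independent set of a connected graph is trapping for suitable rates on that graph.

For trapping $K$, the set $U_K$ contains the relative interior of $E_K$. Moreover $F$ is bounded on $U_K$, so the flow is defined on $U_K$ for all times. We will see in Section~\ref{sec:trap} that if $x\in E$ satisfies $A_h(x)>0$ for all $h\in H$, then the solution of \eqref{fast} started at $x$ converges to a point $\Psi(x)\in U_K$.

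An \emph{attractor} is a nonempty compact $\Phi$-invariant set $\caA\subset U_K$ that attracts a neighbourhood of itself in $U_K$ uniformly. Its \emph{basin} is the set of points whose trajectories converge to $\caA$. The convergence is uniform on compact subsets of the basin.

\subsection{Main results}

The first theorem gives the dynamics of the condensates.

\begin{theorem}\label{th:dyn}
Let $p$ be irreducible, let $K$ be as above, and let $m=m_N\to0$. Suppose that the initial configurations are deterministic and $x^N(0)\to x^0$.
\begin{enumerate}
\item Suppose that $x^0\in U_K$, that $\eta(0)$ is supported on $K\cup H$, and that $\Phi_t(x^0)\in U_K$ for $0\le t\le T$. Then
\[
\sup_{0\le t\le T}|x^N(t)-\Phi_t(x^0)|\to0\quad\text{in probability.}
\]
\item Suppose that $x^0\in E_K$ and $A_h(x^0)<0$ for some $h\in H$. Then $x^N$ leaves a fixed neighbourhood of $x^0$ in expected time $O(m_N+1/N)$.
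\item Suppose that $K$ is trapping and $x^0\in E$ satisfies $A_h(x^0)>0$ for all $h\in H$. Then $x^N(t)\to\Phi_t(\Psi(x^0))$ in probability, uniformly on compact subsets of $(0,\infty)$.
\end{enumerate}
\end{theorem}

Item 3 covers homogeneous initial conditions. No relation between $m_N$ and $N$ is required in Theorem~\ref{th:dyn}. The next result shows that the slow equation also determines the stationary state, down to exponentially small $m_N$.

\begin{theorem}\label{th:stat}
Let $K$ be trapping, and let $\caA$ be an attractor whose basin is dense in $E_K$. There is $c>0$ such that the following holds whenever $e^{-cN}\le m_N\le1$.
\begin{enumerate}
\item For every $\epsilon>0$, the probability $\mu_N\big(\dist(\eta/N,\caA)>\epsilon\big)$ is exponentially small in $N$.
\item If $m_N\to0$, then $\mu_N(\eta_h=0\text{ for all }h\notin K)\to1$.
\item The processes $x^N$ started from $\mu_N$ are tight on path space. Every limit has the form $(\Phi_t(X):t\ge0)$, where the law of $X$ is a $\Phi$-invariant measure on $\caA$.
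\end{enumerate}
\end{theorem}

Attractors in the interior of $E_K$ already occur in very small systems. Take the ring $S=\{1,2,3,4\}$ with $K=\{1,3\}$. For any fixed $\gamma>0$ let
\begin{equation}\label{ring}
\begin{gathered}
p(1,2)=p(1,4)=p(3,2)=p(3,4)=1,\\
p(2,1)=p(4,3)=1+2\gamma,\qquad p(2,3)=p(4,1)=1+\gamma .
\end{gathered}
\end{equation}
Here $p(1,3)=p(3,1)=0$. The rates $p(2,4)$ and $p(4,2)$ may be zero, as on the ring, or take any other values.

\begin{theorem}\label{th:coex}
Let $k\ge2$ and let $x^*$ be a probability vector with $k$ positive entries. There are an irreducible kernel on $3k-2$ sites, a set $K$ of $k$ sites and $c>0$ with the following property. If $e^{-cN}\le m_N\to0$, then
\[
\mu_N\big(\{i:\eta_i>0\}=K\big)\to1,\qquad
(\eta_i/N)_{i\in K}\to x^*\quad\text{in $\mu_N$-probability.}
\]
For $x^*=(1/2,1/2)$ one can take the kernel \eqref{ring}. Coexistence is robust: for every sufficiently close kernel with the same adjacency relation there are $c',\delta>0$ such that $\mu_N(\min_{i\in K}\eta_i\ge\delta N)\to1$ whenever $e^{-c'N}\le m_N\le1$.
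\end{theorem}

The exponential lower bound on $m_N$ cannot be removed.

\begin{theorem}\label{th:single}
For every irreducible $p$ there is $C<\infty$ such that, for all $N$ and all $0<m\le1$,
\[
\mu_N(\Omega_N\setminus\caC_N)\le C^Nm .
\]
\end{theorem}

Thus super-exponential decay of $m_N$ forces a single condensate for all kernels, and no sub-exponential decay does. Finally, the slow equation is essentially unrestricted.

\begin{theorem}\label{th:univ}
Let $K$ be a finite set with $|K|\ge2$.
\begin{enumerate}
\item Let $F^0:E_K\to\R^K$ be smooth with $\sum_ix_iF_i^0(x)=0$. Let $r\in\Z_+$ and $\epsilon>0$. There are a finite set $H$ and a kernel on the complete bipartite graph between $K$ and $H$, with positive rates in both directions on every edge, such that $K$ is trapping, $U_K=E_K$ and
\[
\|F-F^0\|_{C^r(E_K)}<\epsilon .
\]
\item Let $|K|=n+2$ with $n\ge1$, and let $W$ be a smooth vector field on the $n$-sphere. There is a kernel of this type whose flow has an attractor with dense basin, contained in the interior of $E_K$. This attractor is $C^2$-diffeomorphic to the $n$-sphere, and on it $V$ corresponds to a vector field as close to $W$ in $C^1$ as we wish.
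\end{enumerate}
\end{theorem}

Hence any feature of a flow on a compact region that persists under $C^1$-small perturbations, for example a hyperbolic strange attractor, occurs in the motion of condensates. Taking $n=1$ and a nowhere vanishing $W$ in item 2 gives an attracting periodic orbit. It carries a unique invariant measure, so Theorem~\ref{th:stat} yields the following.

\begin{corollary}\label{cor:per}
There are a kernel, a constant $c>0$ and a non-constant periodic curve $\chi$ in $E$, with exactly three positive coordinates, such that the following holds. If $e^{-cN}\le m_N\le1$, the stationary process $x^N$ converges weakly on path space to $(\chi(t+\Theta):t\ge0)$, where $\Theta$ is uniform over one period.
\end{corollary}

\subsection{Discussion}

The vector field can be written as a sum of currents along paths of length two,
\begin{equation}\label{current}
V_i(x)=\sum_{j\in K}\sum_{h\in H}\frac{p(j,h)p(h,i)-p(i,h)p(h,j)}{A_h(x)}\;x_ix_j .
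\end{equation}
If $p$ is reversible with respect to $\pi$, the numerator equals $p(j,h)p(i,h)(\pi_i-\pi_j)/\pi_h$. All currents between $i$ and $j$ then have the same direction. Without reversibility, different intermediate sites can carry opposite currents. Their denominators depend differently on the masses, and this can produce a restoring force.

Symmetric rates, studied in \cite{grv}, form the marginal case $A_h\equiv0$ between items 1 and 2 of Theorem~\ref{th:dyn}. The kernel \eqref{ring} tends to the symmetric ring as $\gamma\to0$, while its slow equation does not depend on $\gamma$. So the single condensate of the symmetric model is destroyed by an arbitrarily small fixed perturbation of the rates.

We do not give a classification of all non-reversible kernels. By Theorem~\ref{th:univ}, a description of their dynamics would have to encompass all robust behaviour of smooth flows. Specifically, we do not follow the process after it loses stability, and we do not decide between competing attractors. We also do not determine the exact exponential rate of $m_N$ at which coexistence ends.

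\section{Two technical lemmas and the limit dynamics}\label{sec:dyn}

Throughout, $c$ and $C$ are positive constants that may change from line to line. They never depend on $N$, on $m\in(0,1]$, or on the configuration. In particular, ``for large $N$'' is always meant uniformly in $m$.

We extend $A_h$, $B_h$ and $V$ by the same formulas to points outside $E_K$. They depend only on the coordinates in $K$ and are homogeneous of degree one. For $\kappa>0$ let
\[
D_\kappa=\{x\in E:A_h(x)\ge\kappa\text{ for all }h\in H\}.
\]
This set is compact and convex, and $V$ is Lipschitz on it.

We use the following standard fact \cite{dn}. Let $\lambda(\eta)$ be the total jump rate, and let $f$ be a function that changes by at most $C$ in each jump. Put $M^f(t)=f(\eta(t))-f(\eta(0))-\int_0^t\caL f(\eta(v))\,dv$. Then
\begin{equation}\label{expmart}
\exp\Big(\theta M^f(t)-C'\theta^2\int_0^t\lambda(\eta(v))\,dv\Big),\qquad|\theta|\le1,
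\end{equation}
is a supermartingale, with $C'$ depending only on $C$.

\subsection{The mass between the condensates}\label{sec:between}

In this subsection and the next we consider the \emph{reduced process}. It starts from a configuration supported on $K\cup H$, and all jumps to sites outside $K\cup H$ are suppressed. We still write $\caL$ for its generator. If $K$ is trapping, nothing is suppressed. Let
\[
Y(\eta)=\sum_{h\in H}\eta_h .
\]
Since there are no jumps within $K$, we have
\begin{equation}\label{rate}
\lambda(\eta)\le CN(m+Y).
\end{equation}

\begin{lemma}\label{lem:Y}
Given $\kappa>0$, there are $s,c,C>0$ such that for $\eta/N\in D_\kappa$,
\[
\caL Y\le N(Cm-cY),\qquad \caL e^{sY}\le Ne^{sY}(Cm-cY).
\]
\end{lemma}

\begin{proof}
Jumps within $H$ do not change $Y$. It increases by one at rate $\sum_h(m+\eta_h)B_h(\eta)$, and decreases by one at rate at least $\sum_h\eta_h\big(A_h(\eta)+B_h(\eta)\big)$. Therefore
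\begin{equation}\label{LY}
\caL Y\le m\sum_hB_h(\eta)-\sum_h\eta_hA_h(\eta)
\end{equation}
and
\[
e^{-sY}\caL e^{sY}\le(e^s-1)\,m\sum_hB_h(\eta)-(1-e^{-s})\sum_h\eta_h\big(A_h(\eta)-(e^s-1)B_h(\eta)\big).
\]
Now use $A_h(\eta)\ge\kappa N$ and $B_h(\eta)\le CN$, and take $s$ small.
\end{proof}

The drift of $\eta_i$, $i\in K$, is of order $N$ whenever a neighbouring site is occupied. We remove this singular part by crediting each particle in $H$ in advance to the condensates, in proportion to their expected net gain from it. Define
\[
\xi_i(\eta)=\eta_i+\sum_{h\in H}\eta_h\,g_{hi}(\eta),\qquad g_{hi}(\eta)=\frac{a_{hi}\eta_i}{A_h(\eta)},\qquad i\in K .
\]
For large $N$ this makes sense at every $\eta$ with $\eta/N\in D_\kappa$, and at every configuration one jump away. At all these configurations $|\xi_i-\eta_i|\le CY$.

\begin{lemma}\label{lem:xi}
For large $N$ and $\eta/N\in D_\kappa$, a jump from $\eta$ changes $\xi_i$ by at most $C$, and
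\[
|\caL\xi_i(\eta)-mV_i(\eta)|\le C(m+Y^2).
\]
\end{lemma}

\begin{proof}
We have $|g_{hi}|\le C$, and a jump changes $g_{hi}$ by at most $C/N$. This gives the first claim. From \eqref{gen},
\begin{align*}
\caL\eta_i&=\sum_h\big(a_{hi}\eta_i\eta_h-mb_{hi}\eta_i\big)+O(mY),\\
\caL\eta_h&=mB_h(\eta)-\eta_hA_h(\eta)+O(mY+Y^2).
\end{align*}
For a jump from $\eta$ to $\eta'$, the increment of $\eta_hg_{hi}$ is
\[
g_{hi}(\eta)(\eta_h'-\eta_h)+\eta_h'\big(g_{hi}(\eta')-g_{hi}(\eta)\big).
\]
By \eqref{rate}, the second term contributes at most $C(m+Y)(Y+1)$ to the generator. Since $m\le1$ and $Y$ is an integer, all the error terms are $O(m+Y^2)$. The terms $a_{hi}\eta_i\eta_h$ cancel against $g_{hi}\eta_hA_h$, and we obtain
\[
\caL\xi_i=m\sum_h\big(g_{hi}B_h(\eta)-b_{hi}\eta_i\big)+O(m+Y^2)=mV_i(\eta)+O(m+Y^2).\qedhere
\]
\end{proof}

\subsection{Convergence with an exponential error bound}

\begin{proposition}\label{prop:lln}
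Given $\kappa,T,\epsilon>0$, there are $\delta,c>0$ such that the following holds for large $N$. Let $x\in E_K$ satisfy $\Phi_t(x)\in D_{2\kappa}$ for $0\le t\le T$. Let $\eta$ be supported on $K\cup H$, with $|\eta/N-x|\le\delta$. Then the reduced process satisfies
\[
\pee_\eta\Big(\sup_{0\le t\le T}|x^N(t)-\Phi_t(x)|>\epsilon\Big)\le e^{-cN}.
\]
\end{proposition}

\begin{proof}
We may assume that $\epsilon$ is so small that every point of $E$ within distance $\epsilon$ of $D_{2\kappa}$ lies in $D_\kappa$. We work in the original time. Let $\sigma$ be the minimum of $T/m$ and the exit time of $\eta(t)/N$ from $D_\kappa$. We make three estimates up to time $\sigma$.

First, by Lemma~\ref{lem:Y}, the process
\[
\exp\Big(sY(t)+cN\int_0^tY(v)\,dv-CNmt\Big),
\]
stopped at $\sigma$, is a supermartingale. Since $Y(0)\le N$, there is $C_1$, independent of $\delta$, such that
\begin{equation}\label{e1}
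\int_0^\sigma Y(v)\,dv\le C_1
\end{equation}
with probability at least $1-e^{-N}$.

Second, $e^{sy}(Cm-cy)\le Ce^{sC/c}m$ for all $y\ge0$. So Lemma~\ref{lem:Y} gives $\caL e^{sY}\le CNm$ before time $\sigma$. As $Y(0)\le\delta N$, optional stopping shows that
\begin{equation}\label{e2}
\sup_{t\le\sigma}Y(t)\le2\delta N
\end{equation}
fails with probability at most $(e^{s\delta N}+CNT)e^{-2s\delta N}$.

Third, on the event \eqref{e1} we have $\int_0^\sigma\lambda\,dv\le CN(T+C_1)$, by \eqref{rate}. Apply the maximal inequality to \eqref{expmart} with $f=\pm\xi_i$. The probability that \eqref{e1} holds and
\begin{equation}\label{e3}
\sup_{t\le\sigma}|M^{\xi_i}(t)|\le\delta N
\end{equation}
fails is at most $2\exp\big(-\theta\delta N+C\theta^2(T+C_1)N\big)$. This is exponentially small for a suitable $\theta>0$.

Suppose now that \eqref{e1}, \eqref{e2} and \eqref{e3} hold, the last for all $i\in K$. Then $\int_0^\sigma Y^2\,dv\le2\delta NC_1$. By Lemma~\ref{lem:xi} and the bound $|\xi_i-\eta_i|\le CY$, the process $u(t)=\eta(t)/N$ satisfies
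\[
\Big|u(t)-x-m\int_0^tV(u(v))\,dv\Big|\le C_2(\delta+1/N),\qquad t\le\sigma,
\]
where $C_2$ does not depend on $\delta$. Gronwall's inequality gives
\[
|u(t)-\Phi_{mt}(x)|\le C_2e^{CT}(\delta+1/N),\qquad t\le\sigma .
\]
Choose $\delta$ so that the right-hand side is less than $\epsilon$ for large $N$. Then $u(\sigma)\in D_\kappa$, so $\sigma=T/m$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dyn}, item 1]
Choose $\kappa$ such that the trajectory of $x^0$ stays in $D_{2\kappa}$ up to time $T$. Couple the original and the reduced process until the first suppressed jump. Such a jump goes from $H$ to an empty site, so its rate is at most $CmY$. The first inequality of Lemma~\ref{lem:Y} gives $\E\int_0^\sigma Y\,dv\le C(1+T)$. Hence the two processes differ before time $\sigma$ with probability $O(m_N)$. Proposition~\ref{prop:lln} completes the proof.
\end{proof}

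\begin{proof}[Proof of Theorem~\ref{th:dyn}, item 2]
Here we use the original process. Since $A_h(x^0)<0$, there are $\beta_1>\beta_2>0$ and a ball around $x^0$ in which, for large $N$, the variable $y=\eta_h$ increases at rate at least $N\beta_1(m+y)$ and decreases at rate at most $N\beta_2y$. Put $q=\beta_2/\beta_1$ and $f=y+(1-q^y)/m$. This is increasing in $y$, and in the ball
\[
\caL f\ge N\big[\beta_1m+(\beta_1-\beta_2)y+\beta_1(1-q)q^y\big]\ge N(\beta_1-\beta_2).
\]
As $0\le f\le N+1/m$, the mean exit time is at most $C(1+1/(Nm))$. Multiplying by $m$ gives the claim.
\end{proof}

\subsection{General initial conditions}\label{sec:trap}

\begin{lemma}\label{lem:fast}
Given $\tau,\epsilon>0$, there is $c>0$ such that for large $N$ and all $\eta\in\Omega_N$,
\[
\pee_\eta\big(|\eta(\tau/N)/N-z(\tau)|>\epsilon\big)\le e^{-cN},
\]
where $z$ solves \eqref{fast} with $z(0)=\eta/N$.
\end{lemma}

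\begin{proof}
We have $\lambda\le CN^2$, and $\caL\eta_i=\eta_i\sum_j(p(j,i)-p(i,j))\eta_j+O(N)$. By \eqref{expmart}, the martingales $M^{\eta_i}$ stay below $\delta N$ in absolute value up to time $\tau/N$, except with exponentially small probability, for any fixed $\delta>0$. Now apply Gronwall's inequality.
\end{proof}

Let $K$ be trapping and start \eqref{fast} at $x\in D_\kappa$. For $i\in K$ we have $\dot z_i=z_i\sum_ha_{hi}z_h\ge0$. So each $A_h(z)$ is non-decreasing, and $y=\sum_{h\in H}z_h$ satisfies
\[
\dot y=-\sum_hz_hA_h(z)\le-\kappa y .
\]
It follows that $z(t)$ converges to a point $\Psi(x)\in E_K\cap D_\kappa$, and
\begin{equation}\label{psi}
|z(t)-\Psi(x)|=2y(t)\le2y(0)e^{-\kappa t}.
\end{equation}
In particular $\Psi$ is continuous on $D_\kappa$.

\begin{proposition}\label{prop:trap}
Let $K$ be trapping. Given $\kappa,\epsilon>0$ and $0<t_0\le T$, there is $c>0$ such that for large $N$ and all $\eta$ with $\eta/N\in D_\kappa$,
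\[
\pee_\eta\Big(\sup_{t_0\le t\le T}\big|x^N(t)-\Phi_t(\Psi(\eta/N))\big|>\epsilon\Big)\le e^{-cN}.
\]
\end{proposition}

\begin{proof}
Since $F$ is bounded, trajectories starting in $E_K\cap D_\kappa$ stay in $D_{2\kappa'}$ up to time $T$, for some $\kappa'>0$. Take $\delta$ from Proposition~\ref{prop:lln} with parameters $\kappa'$, $T$ and $\epsilon/2$. By \eqref{psi} and Lemma~\ref{lem:fast}, there is a fixed $\tau$ such that $\eta(\tau/N)/N$ is within $\delta$ of $\Psi(\eta/N)$, except with exponentially small probability. Apply the Markov property at time $\tau/N$. The resulting shift of the rescaled time is at most $\tau/N$, which is negligible because $V$ is bounded.
\end{proof}

Item 3 of Theorem~\ref{th:dyn} follows from Proposition~\ref{prop:trap} and the continuity of $\Psi$.

\section{The stationary state}\label{sec:stat}

\subsection{Comparison of stationary probabilities}

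In this subsection $p$ is any irreducible kernel and $N\ge2$. The total jump rate satisfies $cm\le\lambda\le CN^2$. Suppose that $p(i,j)>0$ and $\eta_i\ge k\ge1$. A \emph{transfer} of $k$ particles from $i$ to $j$ is a sequence of $k$ consecutive jumps from $i$ to $j$. For some $c\le1$, the jump chain started at $\eta$ begins with this transfer with probability at least
\begin{equation}\label{transfer}
\prod_{l=0}^{k-1}\frac{c\,(k-l)(m+\eta_j+l)}{N^2}\ \ge\ c^k\Big(\frac{k!}{N^k}\Big)^2\times
\begin{cases}1&\text{if }\eta_j\ge1,\\ m/N&\text{if }\eta_j=0.\end{cases}
\end{equation}
The next lemma says that, on the exponential scale, the stationary measure varies continuously on the whole simplex, up to a fixed power of $m$.

\begin{lemma}\label{lem:harnack}
There is $C_0$ such that, for $0<\delta\le1/2$ and $|\eta-\eta'|\le\delta N$,
\[
\mu_N(\eta)\le(N/m)^{C_0}\,e^{C_0\delta\log(1/\delta)N}\,\mu_N(\eta').
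\]
\end{lemma}

\begin{proof}
Match the surplus of $\eta$ over $\eta'$ with the deficit, using at most $|S|$ blocks of particles. Carry each block along a directed path of the kernel. This leads from $\eta$ to $\eta'$ by at most $|S|^2$ transfers, each of at most $\delta N$ particles. For $k\le\delta N$ we have
\[
k!/N^k\ge\big(k/(eN)\big)^k\ge(\delta/e)^{\delta N}.
\]
By \eqref{transfer}, the jump chain therefore follows the whole path with probability at least $(m/N)^{|S|^2}e^{-C\delta\log(1/\delta)N}$. The measure $\lambda\mu_N$ is invariant for the jump chain, so $\lambda(\eta')\mu_N(\eta')$ is at least this probability times $\lambda(\eta)\mu_N(\eta)$. Finally, $\lambda(\eta')/\lambda(\eta)\le CN^2/m$.
\end{proof}

\subsection{Concentration on the attractor}

We now prove Theorem~\ref{th:stat}. Write $\rho(x)=\dist(x,\caA)$ for $x\in E$, and identify $\mu_N$ with the law of $\eta/N$. Fix $r,\kappa>0$ such that $\{\rho\le4r\}\subset D_\kappa$, and such that $E_K\cap\{\rho\le8r\}$ is contained in the basin.

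\medskip
\noindent\emph{Step 1: near the attractor.} Let $\rho(x)\le4r$. The mass of $x$ on $H$ is at most $\rho(x)/2$, so \eqref{psi} gives $\rho(\Psi(x))\le8r$. Given $0<\epsilon\le r$, choose $T$ such that $\rho(\Phi_T(x'))\le\epsilon/3$ for all $x'\in E_K\cap\{\rho\le8r\}$. By Proposition~\ref{prop:trap}, the process started anywhere in $\{\rho\le4r\}$ satisfies $\rho(x^N(T))<\epsilon$ with probability at least $1-e^{-c(\epsilon)N}$. By stationarity,
\[
\mu_N(\rho<\epsilon)\ge\mu_N(\rho\le4r)-e^{-c(\epsilon)N},
\]
that is,
\begin{equation}\label{band}
\mu_N(\epsilon\le\rho\le4r)\le e^{-c(\epsilon)N}.
\end{equation}
Put $c_0=c(r)$. Fix $0<\delta<\min(r,1/2)$ such that $C_0\delta\log(1/\delta)\le c_0/4$.

\medskip
\noindent\emph{Step 2: near the face $E_K$.} Let
\[
Z=\{x\in E:\rho(x)\ge4r,\ \dist(x,E_K)\le\delta/4\}.
\]
The set $Z$ is compact and the basin is dense in $E_K$. So there are finitely many points $x^l$ in the basin, with $\rho(x^l)>3r$, such that each point of $Z$ is within $\delta/2$ of one of them. For each $l$ there is a time $T_l$ with $\rho(\Phi_{T_l}(x^l))=2r$.

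Choose $\eta^l\in\Omega_N$ supported on $K$ with $\eta^l/N\to x^l$. By Proposition~\ref{prop:lln}, for large $N$ the process started at $\eta^l$ satisfies $r\le\rho(x^N(T_l))\le3r$ with probability at least $1/2$. Stationarity and \eqref{band} give
\[
\mu_N(\eta^l)\le2e^{-c_0N}.
\]
Every configuration in $Z$ is within $\delta N$ of some $\eta^l$, and $|\Omega_N|\le(N+1)^{|S|}$. By Lemma~\ref{lem:harnack}, for large $N$,
\begin{equation}\label{Z}
\mu_N(Z)\le m^{-C_0}e^{-2c_0N/3}.
\end{equation}

\noindent\emph{Step 3: the rest of the simplex.} Choose a new finite family $x^l\in E$, with all coordinates positive and $\rho(x^l)>3r$, such that each point of $\{\rho\ge4r\}$ is within $\delta/2$ of one of them. The solution $z$ of \eqref{fast} started at $x^l$ converges to a point of $E_K$. Let $\tau_l$ be the first time at which $\rho(z)=2r$ or $\dist(z,E_K)\le\delta/8$. Every point within $\delta/8$ of $z(\tau_l)$ lies in $\{r\le\rho\le4r\}\cup Z$.

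Choose $\eta^l\in\Omega_N$ with $\eta^l/N\to x^l$. By Lemma~\ref{lem:fast}, for large $N$ the process started at $\eta^l$ is in this union at time $\tau_l/N$ with probability at least $1/2$. Stationarity, \eqref{band} and \eqref{Z} give
\[
\mu_N(\eta^l)\le4m^{-C_0}e^{-2c_0N/3}.
\]
A second application of Lemma~\ref{lem:harnack} yields, for large $N$,
\begin{equation}\label{far}
\mu_N(\rho\ge4r)\le m^{-2C_0}e^{-c_0N/3}.
\end{equation}
If $m\ge e^{-cN}$ with $c=c_0/(12C_0)$, the right-hand side is at most $e^{-c_0N/6}$. Together with \eqref{band}, this proves item 1.

\medskip
\noindent\emph{Step 4: items 2 and 3.} Integrate \eqref{LY} against $\mu_N$. The left-hand side has mean zero, and $A_h\ge0$ everywhere since $K$ is trapping. Hence
\[
\kappa N\,\mu_N\big(Y\ge1,\ \eta/N\in D_\kappa\big)\le\int\sum_h\eta_hA_h(\eta)\,d\mu_N\le CmN .
\]
By item 1 we have $\mu_N(D_\kappa)\to1$, and item 2 follows.

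Every subsequence has a further subsequence along which $x^N(0)$ converges in law to some $X$. By item 1, $X\in\caA$ almost surely. Proposition~\ref{prop:lln} is uniform over $x\in\caA$. So along this subsequence $x^N$ converges in law to $(\Phi_t(X):t\ge0)$, in the topology of locally uniform convergence. The limit is stationary, so the law of $X$ is invariant. This proves item 3.\qed

\subsection{Exponentially small diffusion}

We prove Theorem~\ref{th:single}, assuming as we may that $N\ge2$. Let $u(\eta)$ be the mean hitting time of $\caC_N$. We consider transfers of \emph{all} particles from a site $i$ to a site $j$ with $p(i,j)>0$, in two situations.

If $j$ is occupied, \eqref{transfer} and the inequality $k!/N^k\ge e^{-N}$ show that the transfer has probability at least $C^{-N}$. If no two occupied sites are adjacent, then $\lambda\le CNm$. The first jump of the transfer then has probability at least $c/N$, and the remaining jumps form a transfer to an occupied site. So the probability is again at least $C^{-N}$.

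Starting from any $\eta\notin\caC_N$, proceed as follows. If two occupied sites are adjacent, transfer one pile onto the other in a direction with positive rate. This reduces the number of occupied sites. Otherwise, take a shortest directed path between two distinct occupied sites and transfer the pile along its first edge. This reduces the minimal length of such a path.

After at most $|S|^2$ transfers, and thus at most $|S|^2N$ jumps, we reach $\caC_N$. The jump chain follows this whole path with probability at least $C^{-N}$. Hence, from every starting point, the mean number of jumps needed to hit $\caC_N$ is at most $C^N$. Since $\lambda\ge cm$,
\begin{equation}\label{umax}
\max_\eta u(\eta)\le C^N/m .
\end{equation}

Let $\Gamma$ be the set of configurations with exactly two occupied sites, which are adjacent. On $\Gamma$ we have $\lambda\ge c$, and a single transfer leads to $\caC_N$. So the mean exit time from $\Gamma$ is at most $C^N$. To leave $\Gamma$ without entering $\caC_N$, a particle must jump to an empty site. Such jumps have total rate at most $CNm$, so this happens with probability at most $C^Nm$. Combining with \eqref{umax}, we get $u\le C^N$ on $\Gamma$.

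Every jump from $\caC_N$ leads to $\Gamma$, and these jumps have total rate at most $CNm$. Thus $\caL u\le C^Nm$ on $\caC_N$, while $\caL u=-1$ outside $\caC_N$. The identity $\int\caL u\,d\mu_N=0$ gives the theorem.\qed

\section{Computation of the vector field: the case of four sites}\label{sec:four}

\subsection{The ring}

For the kernel \eqref{ring}, the set $K=\{1,3\}$ is trapping. Write $x_1=v$ and $x_3=1-v$. Then $B_2=B_4=1$, $A_2=\gamma(1+v)$ and $A_4=\gamma(2-v)$. By \eqref{current},
\[
\dot v=\frac{v(1-v)}{1+v}-\frac{v(1-v)}{2-v}=\frac{v(1-v)(1-2v)}{(1+v)(2-v)} .
\]
Site $2$ carries mass from $3$ to $1$, and site $4$ carries it back. The current towards the smaller condensate is always the larger of the two. So $v=1/2$ is an attractor with basin $(0,1)$, and Theorem~\ref{th:stat} applies.

\subsection{Any number of condensates}

Let $G$ be a connected graph on a set $K$ of $k$ vertices. Let $x^*$ be a positive probability vector on $K$, and put $\beta_i=1/(kx_i^*)$. We replace each edge $\{i,j\}$ of $G$ by two new sites $h_{ij}$ and $h_{ji}$, each adjacent to $i$ and $j$. For every ordered pair $(i,j)$ of neighbours in $G$, set
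\[
p(i,h_{ij})=p(i,h_{ji})=\beta_i,\qquad p(h_{ij},i)=(1+2\gamma)\beta_i,\qquad p(h_{ji},i)=(1+\gamma)\beta_i .
\]
There are no jumps within $K$, and the rates between the new sites are arbitrary. The set $K$ is trapping. If $G$ is a path, there are $3k-2$ sites. If $G$ is a single edge and $x^*=(1/2,1/2)$, we recover \eqref{ring}.

Put $w_i=\beta_ix_i$. The sites $h_{ij}$ and $h_{ji}$ contribute $w_iw_j/(2w_i+w_j)$ and $-w_iw_j/(w_i+2w_j)$ to $V_i$, respectively. Summing over the neighbours $j$ of $i$ in $G$,
\[
V_i(x)=\sum_{j\sim i}\frac{w_iw_j(w_j-w_i)}{(2w_i+w_j)(w_i+2w_j)} .
\]
The relative entropy $\Lambda(x)=\sum_ix_i^*\log(x_i^*/x_i)$ has compact sublevel sets in the interior of $E_K$. Along the flow,
\begin{equation}\label{lyap}
\frac{d\Lambda}{dt}=-\sum_ix_i^*F_i=-\frac1k\sum_{\{i,j\}\in G}\frac{(w_i-w_j)^2}{(2w_i+w_j)(w_i+2w_j)}\le-c\,|x-x^*|^2 .
\end{equation}
The last inequality holds because the denominators are bounded, $G$ is connected, and $w$ is constant on $K$ only at $x=x^*$. So $\{x^*\}$ is an attractor whose basin contains the interior of $E_K$. Items 1 and 2 of Theorem~\ref{th:stat} give the first part of Theorem~\ref{th:coex}.

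Now perturb the rates slightly, keeping the adjacency relation. The set $K$ remains trapping. Each $B_h/A_h$ is a ratio of linear forms in the two neighbouring masses, with positive coefficients, so $F$ changes by a uniformly small amount. By \eqref{lyap}, we still have $d\Lambda/dt\le-c'<0$ on $\{\Lambda\ge1\}$. Hence $\bigcap_{t\ge0}\Phi_t(\{\Lambda\le1\})$ is an attractor in the interior of $E_K$, and its basin contains the interior. Theorem~\ref{th:stat} gives the remaining claim of Theorem~\ref{th:coex}.\qed

\section{The general case: prescribed dynamics}\label{sec:gen}

\subsection{Density of the slow equations}

We prove item 1 of Theorem~\ref{th:univ}. For $a\in(0,\infty)^K$ and $b\in\R^K$, let
\[
F^{a,b}_i(x)=a_i\frac{\langle b,x\rangle}{\langle a,x\rangle}-b_i,\qquad x\in E_K .
\]
This is linear in $b$ and is unchanged when $b$ is replaced by $b+ta$. So we can always make all entries of $b$ positive. Then $F^{a,b}$ is the contribution to \eqref{slow} of one site $h$ with $p(i,h)=b_i$ and $p(h,i)=a_i+b_i$. Consequently every element of the linear span of the $F^{a,b}$ is realized by a kernel of the required type. Let $\caH$ be the closure of this span in $C^r(E_K)$. We must show that $F^0\in\caH$.

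Take $a_i=1+tv_i$, with $v\in\R^K$ and $|t|$ small. On $E_K$,
\[
F_i^{a,b}(x)=\langle b,x\rangle-b_i+\sum_{n\ge0}(-1)^nt^{n+1}\,\langle b,x\rangle\,\langle v,x\rangle^n\big(v_i-\langle v,x\rangle\big),
\]
and the series converges in $C^r(E_K)$. Each Taylor coefficient in $t$ is a limit of finite differences, and so belongs to $\caH$.

Let $\nabla_i$ denote the derivative at $x$ in the direction $e_i-x$, which is tangent to $E_K$. Then
\[
\nabla_i\langle v,x\rangle^{n+1}=(n+1)\langle v,x\rangle^n\big(v_i-\langle v,x\rangle\big).
\]
Powers of linear forms span all polynomials. Taking $b=e_j$, we conclude that
\begin{equation}\label{span}
\big(x_j\nabla_iP\big)_{i\in K}\in\caH\qquad\text{for all }j\in K
\end{equation}
for every polynomial $P$. Polynomials are dense among smooth functions in the $C^{r+1}(E_K)$ norm, so \eqref{span} holds for every smooth $P$.

Finally, apply $\nabla_i$ to the identity $\sum_jx_jF_j^0=0$. Since $\nabla_ix_j=\delta_{ij}-x_j$, this gives
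\[
F^0_i=-\sum_{j\in K}x_j\nabla_iF_j^0 .
\]
By \eqref{span}, $F^0\in\caH$.\qed

\subsection{An attracting sphere}

We prove item 2. We use the persistence theorem for normally attracting manifolds \cite{fenichel,hps} in the following form. Let $\Sigma$ be a smooth compact invariant manifold of a smooth vector field. Suppose that the linearized flow contracts the directions normal to $\Sigma$ uniformly, at an exponential rate larger than twice a bound for all tangential rates of expansion and contraction. Then $\Sigma$ has a neighbourhood $O$ with the following property. Every sufficiently $C^2$-close vector field has an invariant $C^2$ manifold which attracts $O$ uniformly, and this manifold tends to $\Sigma$ in $C^2$ as the perturbation tends to zero.

Let $k=n+2$ and $\Pi(x)=\prod_{i\in K}x_i$. In the interior of $E_K$, the function $\log\Pi$ is strictly concave. Its only critical point is the barycentre $\bar x$, where $\Pi=k^{-k}$. Fix $0<\Pi_0<k^{-k}$. The level set $\Sigma=\{\Pi=\Pi_0\}$ is a smooth $n$-sphere.

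Transport $W$ to $\Sigma$. Extend it to a smooth vector field on $E_K$ that is tangent to the level sets of $\Pi$ and vanishes near $\bar x$ and near the boundary. With $\|x\|^2=\sum_ix_i^2$ and a constant $M>0$, define
\[
F_i^0(x)=\frac{W_i(x)}{x_i}+M\big(\Pi_0-\Pi(x)\big)\big(\|x\|^2-x_i\big),\qquad V_i^0=x_iF_i^0 .
\]
Then $\sum_ix_iF_i^0=0$ and $V^0=W$ on $\Sigma$. Along the flow of $V^0$,
\begin{equation}\label{Pi}
\frac d{dt}\log\Pi=\sum_iF_i^0=M(\Pi_0-\Pi)\big(k\|x\|^2-1\big).
\end{equation}
The last factor is positive except at $\bar x$. So the normal contraction rate at $\Sigma$ is at least $cM$, whereas the tangential rates do not depend on $M$. Fix $M$ so large that the persistence theorem applies.

The derivative of $V^0$ at $\bar x$ is $(M/k)(k^{-k}-\Pi_0)$ times the identity. Choose $\delta>0$ small enough for the following to hold:
\begin{itemize}
\item the shell $Q_0=\{|\Pi-\Pi_0|\le\delta\}$ lies in $O$ and in the interior of $E_K$;
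\item the convex set $Q_1=\{\Pi\ge k^{-k}-\delta\}$ is disjoint from $Q_0$, and the symmetric part of the derivative of $V^0$ is positive definite on $Q_1$.
\end{itemize}
On $E_K\setminus(Q_0\cup Q_1)$, the sum $\sum_iF_i^0$ is bounded away from zero and has the sign of $\Pi_0-\Pi$.

By item 1, choose a kernel for which $F$ is so close to $F^0$ in $C^2$ that the persistence theorem applies to $V$, and the positive definiteness and the sign condition still hold. The perturbed sphere $\caA$ is an attractor in the interior of $E_K$. Pulled back to $\Sigma$, the field $V$ on $\caA$ is as close to $W$ in $C^1$ as we wish.

It remains to check that the basin is dense. Since $\frac d{dt}\log\Pi=\sum_iF_i$, every interior trajectory that is ever outside $Q_1$ reaches $Q_0$, and then converges to $\caA$. Two distinct trajectories that both stay in $Q_1$ separate exponentially fast, which is impossible for all $t\ge0$. So the basin contains all interior points of $E_K$ except at most one.\qed

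\end{document}
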